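\documentclass[oneside,reqno]{amsart}
\usepackage[totalheight=21cm, totalwidth=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\loc}{\mathbf{Loc}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hZ}{\widehat{\ZZ}}
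\newcommand{\Za}{\ZZ^{\alg}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\uS}{\underline{S}}
\newcommand{\oF}{\overline{F}}
\newcommand{\ok}{\overline{k}}
\newcommand{\cc}{\mathfrak{c}}

\title[On the Seifert-van Kampen theorem for the proalgebraic fundamental groupoid]{On the Seifert-van Kampen theorem for the proalgebraic fundamental groupoid and the splitting of the Kucharczyk-Scholze extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deninger and Wibmer proved a Seifert-van Kampen theorem for the proalgebraic fundamental group of a union of two connected open sets with connected intersection.

We prove such a theorem for arbitrary topological spaces, with no assumption of connectedness or local connectedness, as a statement about colimits of proalgebraic groupoids. It applies to all open coverings, to locally finite closed coverings and to open or proper surjections. The maps for which it holds after every base change are exactly the effective descent maps. We also describe the proalgebraic fundamental group of the Kucharczyk-Scholze space over every coefficient field and decide when it splits over the absolute Galois group. This answers a question of Deninger and Wibmer.
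\end{abstract}

\maketitle

In \cite{D}, Deninger attached to a pointed connected topological space $(X,x)$ and a field $k$ an affine group scheme $\pi_k(X,x)$, the Tannakian dual of the category of local systems of finite dimensional $k$-vector spaces on $X$. The definition is designed for spaces with poor local properties, above all for the compact spaces $X_F$ of Kucharczyk and Scholze \cite{KS}, whose finite coverings are classified by the absolute Galois group $G_F$ of a field $F\supset\QQ(\mu_\infty)$. Deninger and Wibmer \cite[Theorem 3.2]{DW} showed that $\pi_k(U_1\cup U_2,x)$ is the free product of $\pi_k(U_1,x)$ and $\pi_k(U_2,x)$ amalgamated over $\pi_k(U_1\cap U_2,x)$, provided that $U_1$, $U_2$ and $U_1\cap U_2$ are open and connected. For the intended spaces this is a serious restriction. A small open subset of a solenoid, for instance, has uncountably many connected components, and none of them is open. In the present paper we remove the connectedness assumptions altogether and determine which coverings can be allowed. We also settle the question raised after \cite[Corollary 5.8]{DW}, whether $\pi_k(X_F,x)$ is a semidirect product of its identity component and $G_F$.

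For the classical fundamental group, disconnected intersections are handled by Brown's groupoid on a set of base points \cite{Br}. We borrow this idea, as well as the shape of the statement for general coverings from \cite{BR} and \cite{BJP}. The link between van Kampen theorems and effective descent goes back to \cite[Expos\'e IX]{SGA1}; see also \cite{BJ}. General versions were given by Zoonekynd \cite{Z} for topoi and stacks, by Stix \cite{St} for Galois categories and by Binder and Katz \cite[Section 2.2]{BK} for Tannakian categories. In these three versions the pieces are sums of connected objects, indexed by discrete sets. In our situation the way in which the components accumulate has to be remembered. We do this with an affine groupoid scheme $\Pi_k(X,S)$ acting on $\spec k^S$, where $S\subset X$ is a set of base points.

Our main result (Theorem \ref{main}) says that $\Pi_k(X,S)$ is the colimit of the diagram formed by the morphisms
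\[
\Pi_k(Y_i,S)\longleftarrow\Pi_k(Y_i\times_XY_j,S)\longrightarrow\Pi_k(Y_j,S)
\]
in the category of proalgebraic groupoids. Here $(Y_i\to X)$ is any family such that $\coprod Y_i\to X$ is an effective descent map of topological spaces, e.g.\ any open covering. The preimage of $S$ is required to meet all non-empty clopen subsets of the threefold fibre products, so that $S=X$ is always allowed. The theorem of Deninger and Wibmer is the case of two open sets and one base point. The result is sharp in three respects. A family for which the conclusion holds after every base change is necessarily of effective descent (Theorem \ref{converse}). The condition on the base points cannot be dropped (Corollary \ref{two}). Finally, the theorem is false in the category of all affine groupoid schemes (Example \ref{affine}). This last phenomenon cannot be seen with groups, which are always proalgebraic. It shows that the theorem is not a formal consequence of the gluing of sheaves. The additional ingredient is a version of Chevalley's theorem for algebraic groupoids which need be neither flat nor transitive.

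Concerning $X_F$, it is shown in \cite{DW} that $\pi_k(X_F,x)$ is an extension of $G_F$ by a commutative connected group. We identify this extension, for every field $k$, in terms of a Kummer cocycle (Theorem \ref{formula}) and give a necessary and sufficient condition for it to split (Theorem \ref{split}). In particular, it always splits if $k$ is algebraically closed, whereas for $k=\QQ$ it splits only if $F$ is algebraically closed.

The paper is organized as follows. Section \ref{sec:1} contains the structure result for algebraic groupoids. In Section \ref{sec:2} we define $\Pi_k(X,S)$ and identify its representations. The Seifert-van Kampen theorem, a resulting presentation of the group $\pi_k(X,x)$ and the sharpness statements are proved in Section \ref{sec:3}. The last two sections are independent of the first three. In Section \ref{sec:4} we study the projection from the proalgebraic completion of $\ZZ$ to its profinite completion, and in Section \ref{sec:5} we apply this to $X_F$.

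\medskip

\noindent{\bf Conventions.} The field $k$ is arbitrary, and products of schemes are taken over $k$. A \emph{$k$-group} is an affine group scheme over $k$ and a \emph{$k$-groupoid} is a groupoid object in affine $k$-schemes. Morphisms of $k$-groupoids are internal functors, and diagrams of them commute strictly. No separation axioms are imposed on topological spaces. We write $C(X,k)$ for the ring of locally constant functions $X\to k$, and $P_{/k}=\spec C(P,k)$ if $P$ is profinite. For a set $S$ we put $\uS=\spec k^S$. A morphism from $\uS$ to an affine scheme $U$ is the same as a map $S\to U(k)$.

\section{Algebraic groupoids over absolutely flat rings}\label{sec:1}

In this section we show that an algebraic groupoid can be described by linear algebra once its objects are parametrized by an absolutely flat ring, such as $k^S$.

\subsection{Proalgebraic groupoids}
Let $\Gh$ be a $k$-groupoid with scheme of objects $\Gh_0$ and scheme of arrows $\Gh_1$. We call $\Gh$ \emph{algebraic} if $\Gh_0$ and $\Gh_1$ are of finite type over $k$, and \emph{proalgebraic} if it is a projective limit of algebraic $k$-groupoids. The $k$-groups form a full subcategory of the proalgebraic $k$-groupoids.

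For a morphism of affine schemes $f\colon T\to\Gh_0$ let $\Gh_T$ be the induced groupoid. Its scheme of objects is $T$, and its arrows $u\to v$ are the arrows $f(u)\to f(v)$ of $\Gh$. A morphism to $\Gh$ given by $f\circ h$ on objects is the same as a morphism to $\Gh_T$ given by $h$ on objects.

Let $T=\spec B$, let $\rho\colon\GL_n\to\GL(E)$ be a finite dimensional representation over $k$ and let $N$ be a direct summand of the $B$-module $E\otimes_kB$. For a $k$-algebra $R$ and $u\in T(R)$, a subscript $u$ denotes base change along $u\colon B\to R$. We obtain a $k$-groupoid with scheme of objects $T$ whose arrows $u\to v$ over $R$ form the set
\[
\{g\in\GL_n(R)\mid \rho(g)N_u=N_v\}.
\]
A groupoid on $T$ is \emph{of stabilizer type} if it is isomorphic to one of these by an isomorphism which is the identity on $T$. In other words, it is induced along a morphism $T\to\Gr(E)$ from the action of $\GL_n$ on the scheme $\Gr(E)$ of all subspaces of $E$.

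\subsection{A Chevalley theorem for groupoids}
The proof of the next lemma follows the pattern of Chevalley's theorem for algebraic groups, cf.\ \cite[3.3, 3.4 and 16.1]{W}.

\begin{lemma}\label{generic}
Let $\Gh$ be an algebraic $k$-groupoid and $\eta\in\Gh_0$ a point. There is an integral affine locally closed subscheme $W\subset\Gh_0$ with generic point $\eta$ such that $\Gh_W$ is of stabilizer type.
\end{lemma}

\begin{proof}
Let $K$ be the residue field of $\eta$ and $T=\spec K$. We first treat $\Gh_T$. The coordinate ring $H$ of its scheme of arrows is finitely generated over the noetherian ring $K\otimes_kK$. Let $\Delta\colon H\to H\otimes_KH$ be the comultiplication. For $h\in H$ write $\Delta(h)=\sum h_i\otimes a_i$, where $(a_i)$ is a $K$-basis of the second factor. By coassociativity and the counit axiom, the finitely many non-zero $h_i$ span a subcomodule containing $h$. Hence some subcomodule of finite dimension $n$ over $K$ contains generators of the $K\otimes_kK$-algebra $H$. By the counit axiom again, its matrix coefficients generate $H$. So $\Gh_T$ is a closed subgroupoid of $T\times\GL_n\times T$, where $(v,g,u)$ is an arrow from $u$ to $v$ and $(w,h,v)(v,g,u)=(w,hg,u)$.

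Put $Q=k[T\times\GL_n]$ and let $\GL_n$ act on $Q$ by $(gq)(w,h)=q(w,hg)$. Let $I\subset Q\otimes_kK$ be the ideal of $\Gh_T$. It is finitely generated. Hence there is a subrepresentation $E\subset Q$, of finite dimension over $k$, such that $N=I\cap(E\otimes_kK)$ generates $I$. Every $u\colon K\to R$ is flat. Therefore $I_u\subset Q\otimes_kR$ is the ideal of the closed subscheme
\[
Z_u=\{(w,h)\mid (w,h,u)\in\Gh_T\}\subset(T\times\GL_n)_R,
\]
we have $N_u=I_u\cap(E\otimes_kR)$, and $N_u$ generates $I_u$. For $u,v\in T(R)$ and $g\in\GL_n(R)$ it follows that
\[
gN_u=N_v\iff gI_u=I_v\iff Z_u=Z_vg.
\]
If $(v,g,u)$ lies in $\Gh_T$, composition with this arrow shows that $Z_u=Z_vg$. Conversely, if $Z_u=Z_vg$, then $(v,1)\in Z_v(R)$ gives $(v,g)\in Z_u(R)$. Thus $\Gh_T$ is of stabilizer type.

Now $T$ is the limit of the non-empty affine open subschemes $W$ of the reduced closure of $\eta$. The point $N\in\Gr(E)(K)$ extends to some $W$. All schemes of arrows involved are of finite presentation over $W\times W$. By \cite[Th\'eor\`eme 8.8.2]{EGA}, after shrinking $W$, the isomorphism just found extends over $W\times W$ and is compatible with composition over $W\times W\times W$.
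\end{proof}

Recall that a ring $B$ is \emph{absolutely flat} if all $B$-modules are flat. Then all constructible subsets of $\spec B$ are clopen. Every open covering of $\spec B$ is refined by a finite partition into clopen sets, so all $\GL_n$-torsors on $\spec B$ are trivial. Products of fields are absolutely flat.

\begin{prop}\label{chevalley}
Let $\Gh$ be an algebraic $k$-groupoid, $B$ an absolutely flat $k$-algebra and $f\colon T=\spec B\to\Gh_0$ a morphism. There is a finite partition $T=T_1\sqcup\dots\sqcup T_r$ into clopen subschemes such that $\Gh_T=\Gh_{T_1}\sqcup\dots\sqcup\Gh_{T_r}$ and every $\Gh_{T_a}$ is of stabilizer type.
\end{prop}

\begin{proof}
Call two points of the topological space $\Gh_0$ equivalent if they are the source and the target of a point of $\Gh_1$. This is an equivalence relation, since a fibre product of schemes surjects onto the fibre product of the underlying sets. The saturation $W^{\mathrm{sat}}$ of a constructible set $W$ is the image of a constructible subset of $\Gh_1$, hence constructible. As $\Gh_0$ is compact in the constructible topology, it is covered by finitely many subschemes $W_1,\dots,W_r$ as in Lemma \ref{generic}. Let $T_a$ be the preimage of $W_a^{\mathrm{sat}}\smallsetminus\bigcup_{b<a}W_b^{\mathrm{sat}}$. These sets are clopen, they partition $T$, and $\Gh_T$ has no arrows between two different ones. So we may assume that $f(T)\subset W^{\mathrm{sat}}$, where $\Gh_W$ is of stabilizer type.

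Let $[\Gh]$ be the fppf stack associated with $\Gh$. (We do not need it to be algebraic.) We have fully faithful morphisms of stacks
\[
[\Gh]\longleftarrow[\Gh_W]\longrightarrow[\Gr(E)/\GL_n].
\]
Let $P$ be the scheme of pairs consisting of a point $u$ of $T$ and an arrow from $f(u)$ to a point of $W$. The morphism $P\to T$ is surjective and of finite presentation, and it is flat because $B$ is absolutely flat. Thus the object $f\in[\Gh](T)$ comes from $[\Gh_W]$ locally in the fppf topology. By full faithfulness it does so globally. Let $\xi$ be the resulting object of $[\Gr(E)/\GL_n](T)$. Using full faithfulness again, we get
\[
\Gh_T\simeq T\times_{[\Gh]}T\simeq T\times_{[\Gr(E)/\GL_n]}T
\]
as groupoids on $T$. The $\GL_n$-torsor underlying $\xi$ is trivial, so $\xi$ lifts to a morphism $T\to\Gr(E)$. Hence $\Gh_T$ is of stabilizer type.
\end{proof}

\begin{rem}
For flat groupoids, Proposition \ref{chevalley} is close to Kresch's stratification of algebraic stacks with affine stabilizers by global quotients \cite{Kr}.
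\end{rem}

\section{The proalgebraic fundamental groupoid}\label{sec:2}

In this section we attach a proalgebraic groupoid to an arbitrary topological space $X$ with a subset $S$, and we describe its representations.

Let $\loc(X)$ be the category of local systems of $k$-vector spaces on $X$ whose rank is finite and bounded. A morphism of local systems is locally given by a constant matrix, so $\loc(X)$ is a rigid abelian tensor category. The endomorphism ring of its unit object is $C(X,k)$. Put $B=k^S$ and
\[
\omega_S(\Eh)=\prod_{s\in S}\Eh_s .
\]
The rank of $\Eh$ takes only finitely many values. Hence $\omega_S$ is an exact $k$-linear tensor functor with values in finitely generated projective $B$-modules. The \emph{proalgebraic fundamental groupoid} $\Pi_k(X,S)$ has $\uS$ as its scheme of objects. For $u,v\in\uS(R)$, its arrows $u\to v$ are the isomorphisms of tensor functors $\omega_S(-)_u\to\omega_S(-)_v$.

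If $X$ is connected and $x\in S$, the automorphism group of the object $x\in\uS(k)$ is $\pi_k(X,x)$. In particular $\Pi_k(X,\{x\})=\pi_k(X,x)$. For a continuous map of pairs $f\colon(X',S')\to(X,S)$ we have $\omega_{S'}(f^{-1}\Eh)=\omega_S(\Eh)\otimes_{k^S}k^{S'}$. Thus $\Pi_k$ is a functor on pairs. It preserves finite disjoint unions.

\begin{lemma}
$\Pi_k(X,S)$ is a proalgebraic $k$-groupoid.
\end{lemma}

\begin{proof}
Replace $\loc(X)$ by an equivalent small tensor category and write each $\omega_S(\Eh)$ as the image of an idempotent matrix over $B$. An arrow $u\to v$ is a family of isomorphisms $\omega_S(\Eh)_u\to\omega_S(\Eh)_v$. It is subject to one condition for each morphism, one for each tensor product and one for the unit object. Each condition is closed, involves finitely many elements of $B$ and defines a subgroupoid. Retain finitely many objects and finitely many of the conditions among them, and replace $B$ by a finitely generated subalgebra containing all matrix entries which occur. This defines an algebraic $k$-groupoid, and $\Pi_k(X,S)$ is the limit of these groupoids.
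\end{proof}

We call $S$ \emph{sufficient} for $X$ if it meets every non-empty clopen subset of $X$. Dense subsets are sufficient, and so are non-empty subsets of a connected space. A sufficient set need not meet every connected component. The next result is an instance of Sch\"appi's recognition theorem \cite[Theorem 2.1.1]{Sch}. We include the argument, which is essentially that of \cite[\S\S\,4 and 6]{Del}.

\begin{prop}\label{duality}
If $S$ is sufficient for $X$, then $\omega_S$ induces a tensor equivalence from $\loc(X)$ to the category of representations of $\Pi_k(X,S)$ on finitely generated projective $B$-modules.
\end{prop}

\begin{proof}
Since $\loc(X)$ is rigid, the coordinate ring of the scheme of arrows is the coend
$H=\int^{\Eh}\omega_S(\Eh)^\vee\otimes_k\omega_S(\Eh)$, and representations are $H$-comodules \cite[\S\,6]{Del}. The support of a morphism of local systems is clopen, so $\omega_S$ is faithful. Its extension $\omega$ to $\Ind\loc(X)$ is exact. It is also faithful. Indeed, if $\omega(\varinjlim\Eh_\alpha)=0$, then each of the finitely generated modules $\omega_S(\Eh_\alpha)$ is killed by a transition map, and hence so is each $\Eh_\alpha$.

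The right adjoint of $\omega$ sends a $B$-module $M$ to the ind-object representing the exact functor $\Eh\mapsto\Hom_B(\omega_S(\Eh),M)=M\otimes_B\omega_S(\Eh)^\vee$. The associated comonad is therefore $M\mapsto M\otimes_BH$. By Beck's theorem, $\omega$ identifies $\Ind\loc(X)$ with the category of $H$-comodules. If $\omega(\Fh)$ is finitely generated projective, there is an epimorphism $\Eh\to\Fh$ with $\Eh$ in $\loc(X)$. The same applies to its kernel. So $\Fh$ is the cokernel of a morphism in $\loc(X)$.
\end{proof}

A \emph{framed local system} of rank $n$ on $(X,S)$ is a local system $\Eh$ of constant rank $n$ together with isomorphisms $\Eh_s\simeq k^n$ for all $s\in S$. No continuity in $s$ is required. For a representation $\rho\colon\GL_n\to\GL(E)$, let $\rho(\Eh)$ be obtained by applying $\rho$ to the transition functions of $\Eh$. The framing identifies its stalks at the points of $S$ with $E$.

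\begin{cor}\label{dictionary}
Let $S$ be sufficient for $X$.
\begin{enumerate}
\item Restriction identifies $C(X,k)$ with the ring of $\Pi_k(X,S)$-invariant elements of $k^S$.
\item There is at most one isomorphism between two framed local systems. The isomorphism classes of framed local systems $\Eh$ of rank $n$ correspond bijectively to the morphisms $\phi\colon\Pi_k(X,S)\to\GL_n$.
\item Let $\Eh$ correspond to $\phi$ and let $(N_s)_{s\in S}$ be subspaces of $E$. Then $\prod N_s\subset E\otimes_kk^S$ is stable under $\rho\circ\phi$ if and only if the $N_s$ are the stalks along $S$ of a local subsystem of $\rho(\Eh)$. This subsystem is unique.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{duality} to the endomorphisms of the unit object for (i), to representations on $B^n$ for (ii), and to subobjects for (iii). In (ii), the rank is $n$ everywhere if it is $n$ on $S$. In (iii), $\rho(\Eh)$ corresponds to $\rho\circ\phi$ because $\rho\mapsto\rho(\Eh)$ is a tensor functor.
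\end{proof}

Note that the direct summands of $E\otimes_kk^S=E^S$ are precisely the products $\prod N_s$ of subspaces, since they are the images of idempotent matrices.

\section{Descent and the general Seifert-van Kampen theorem}\label{sec:3}

In this section we prove the main theorem and then examine its hypotheses.

\subsection{Descent families}
A continuous map $p\colon Y\to X$ is an \emph{effective descent map} if pullback is an equivalence from spaces over $X$ to spaces over $Y$ with a descent datum. Such maps are surjective quotient maps, and they are stable under base change; see \cite{JT} and \cite{ST}. They are characterized as follows.

\begin{theo}[Reiterman-Tholen \cite{RT}]\label{RT}
A continuous surjection $p\colon Y\to X$ is an effective descent map if and only if it has the following property. Let $(\Fh_j)_{j\in J}$ be ultrafilters on $X$ converging to points $x_j$, and let $\Uh$ be an ultrafilter on $J$ along which the $x_j$ converge to $x$. Put
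\[
A_j=p^{-1}(x_j)\cap\bigcap_{M\in\Fh_j}\overline{p^{-1}(M)}.
\]
Then some point of $p^{-1}(x)$ lies in the closure of $\bigcup_{j\in U}A_j$ for all $U\in\Uh$.
\end{theo}

In particular, open surjections and proper (i.e.\ universally closed) surjections are effective descent maps. We call $(p_i\colon Y_i\to X)_{i\in I}$ a \emph{descent family} if $p\colon Y=\coprod Y_i\to X$ is an effective descent map. Open coverings and locally finite closed coverings are examples. We put $Y_{ij}=Y_i\times_XY_j$ and $Y_{ijl}=Y_i\times_XY_j\times_XY_l$. For sheaves of sets, the following lemma is known, cf.\ \cite{JT}.

\begin{lemma}\label{descent}
For a descent family, pullback is an equivalence from local systems of finite rank on $X$ to local systems of finite rank on $Y$ with a descent datum.
\end{lemma}

\begin{proof}
We view sheaves as \'etal\'e spaces. Full faithfulness is then clear. A local system $E'\to Y$ with a descent datum descends, together with its linear structure, to a space $q\colon E\to X$. If $O\subset E$ is open, then $p^{-1}(q(O))$ is the image of an open subset of $E'$. Hence $q(O)$ is open. The diagonal of $E\times_XE$ is open too, because its preimage under the quotient map $E'\times_YE'\to E\times_XE$ is the diagonal. Thus $q$ is a local homeomorphism. Given $x\in X$, choose finitely many sections of $q$ near $x$ which form a basis at $x$. The set of points at which they form a basis has open preimage in $Y$, so it is open. Therefore $E$ is a local system.
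\end{proof}

\subsection{The Seifert-van Kampen theorem}
Let $S\subset X$. For a space $Z$ over $X$, let $S_Z$ be the preimage of $S$ in $Z$. We write $\Pi_k(Z,S)$ for $\Pi_k(Z,S_Z)$, and we call $S$ sufficient for $Z$ if $S_Z$ is.

\begin{theo}\label{main}
Let $X$ be a topological space and $(Y_i\to X)_{i\in I}$ a descent family. Let $S\subset X$ be sufficient for all $Y_{ijl}$ with $i,j,l\in I$, for example $S=X$. Then for every proalgebraic $k$-groupoid $\Gh$ the diagram
\begin{equation}\label{equalizer}
\Hom(\Pi_k(X,S),\Gh)\longrightarrow\prod_i\Hom(\Pi_k(Y_i,S),\Gh)\rightrightarrows\prod_{i,j}\Hom(\Pi_k(Y_{ij},S),\Gh)
\end{equation}
is an equalizer. In other words, $\Pi_k(X,S)$ is the colimit of the $\Pi_k(Y_i,S)$, glued along the $\Pi_k(Y_{ij},S)$, in the category of proalgebraic $k$-groupoids.
\end{theo}

\begin{proof}
The maps $Y_{ijj}\to Y_{ij}$, $Y_{ii}\to Y_i$ and $Y\to X$ are surjective, so $S$ is also sufficient for $Y_{ij}$, $Y_i$ and $X$. As limits commute with limits, we may assume that $\Gh$ is algebraic. Let $\phi_i\colon\Pi_k(Y_i,S)\to\Gh$ be morphisms which agree on the $\Pi_k(Y_{ij},S)$. We must show that they come from a unique $\phi\colon\Pi_k(X,S)\to\Gh$.

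On objects, the $\phi_i$ are maps $S_{Y_i}\to\Gh_0(k)$ which agree on $S_{Y_{ij}}=S_{Y_i}\times_SS_{Y_j}$. They come from a unique map $S\to\Gh_0(k)$, i.e.\ from a unique morphism $\uS\to\Gh_0$, and any $\phi$ must be given by this morphism on objects. We replace $\Gh$ by $\Gh_{\uS}$. From now on all morphisms to $\Gh$ are understood to be the natural ones on objects.

By Proposition \ref{chevalley} there is a finite partition $S=\coprod S_a$ such that $\Gh$ is the disjoint union of groupoids of stabilizer type on the schemes $\underline{S_a}$. The characteristic function of $S_a$ is $\Gh$-invariant. Because of $\phi_i$, its pullback to $S_{Y_i}$ is $\Pi_k(Y_i,S)$-invariant. By Corollary \ref{dictionary} (i) it extends uniquely to an element of $C(Y_i,k)$, and these extensions agree on the $Y_{ij}$. As $p$ is a quotient map, they descend to $e_a\in C(X,k)$. The $e_a$ are orthogonal idempotents with sum $1$, since this can be checked on $S$. Hence $X$ is a finite disjoint union of clopen sets $X_a$ with $X_a\cap S=S_a$. All the fundamental groupoids decompose accordingly. Treating each $X_a$ separately, we may assume that $\Gh$ is of stabilizer type, given by $\rho\colon\GL_n\to\GL(E)$ and $N=\prod_{s\in S}N_s$.

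Let $Z$ be one of the spaces $X$, $Y_i$, $Y_{ij}$. By Corollary \ref{dictionary} (ii) and (iii), a morphism $\Pi_k(Z,S)\to\Gh$ is the same as an isomorphism class of framed local systems $\Eh$ of rank $n$ on $(Z,S_Z)$ with the following property:
\begin{itemize}
\item[($*$)] $\rho(\Eh)$ has a local subsystem whose stalk at every point above $s\in S$ is $N_s$.
\end{itemize}
Let $\Eh_i$ correspond to $\phi_i$. On $Y_{ij}$ there is a unique framed isomorphism between the pullbacks of $\Eh_i$ and $\Eh_j$. These isomorphisms satisfy the cocycle condition, because framed isomorphisms on $Y_{ijl}$ are unique as well. By Lemma \ref{descent} the $\Eh_i$ descend to a local system $\Eh$ on $X$. The framings are compatible with the descent datum and give a framing of $\Eh$. The subsystems of the $\rho(\Eh_i)$ in ($*$) agree on $Y_{ij}$, since their stalks agree on $S_{Y_{ij}}$. So they descend too, and $\Eh$ satisfies ($*$). This proves the existence of $\phi$.

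If $\Eh'$ is another framed local system on $X$ inducing the $\Eh_i$, the framed isomorphisms between the pullbacks of $\Eh$ and $\Eh'$ to the $Y_i$ agree on the $Y_{ij}$. They descend to a framed isomorphism $\Eh\simeq\Eh'$. This proves uniqueness.
\end{proof}

\begin{cor}\label{two}
Let $X=U_1\cup U_2$, where $U_1$ and $U_2$ are both open or both closed, and let $S\subset X$ be sufficient for $U_1$ and for $U_2$. Then
\[
\xymatrix{
\Pi_k(U_1\cap U_2,S)\ar[r]\ar[d]&\Pi_k(U_1,S)\ar[d]\\
\Pi_k(U_2,S)\ar[r]&\Pi_k(X,S)}
\]
is a push-out of proalgebraic $k$-groupoids if and only if $S$ is sufficient for $U_1\cap U_2$.
\end{cor}

\begin{proof}
One direction is Theorem \ref{main}. For the other, suppose that a non-empty clopen subset $W'$ of $U_1\cap U_2$ misses $S$. Choose $1\ne\lambda\in\GL_2(k)$ and glue the trivial framed local systems of rank $2$ on $U_1$ and $U_2$ by $\lambda$ on $W'$ and by $1$ elsewhere. This gives a framed local system $\Eh$ on $X$. If the square were a push-out, the corresponding morphism to $\GL_2$ would be trivial, so $\Eh$ would have a framed trivialization. By uniqueness it would restrict to the given ones on $U_1$ and on $U_2$. This contradicts $\lambda\neq1$.
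\end{proof}

For $S=\{x\}$ and connected open sets $U_1$, $U_2$, $U_1\cap U_2$ containing $x$ we recover \cite[Theorem 3.2]{DW}. If the intersection is arbitrary, we obtain a presentation of the group $\pi_k(X,x)$ in the style of an HNN extension. Assume that $U_1$ and $U_2$ are connected, and both open or both closed. Put $W=U_1\cap U_2$ and let $x\in S\subset W$ with $S$ sufficient for $W$. For $i=1,2$ and $s\in S$ suppose given an isomorphism $\gamma_{i,s}\colon\omega_x\to\omega_s$ between the stalk functors on $\loc(U_i)$, compatible with tensor products, with $\gamma_{i,x}=1$. These exist if $U_i$ is path-connected. By a theorem of Deligne they always exist if $k$ is algebraically closed, see \cite[Section 2]{D}. Their product is an isomorphism $\gamma_i\colon\omega_x\otimes_kk^S\to\omega_S$. For an arrow $\delta\colon u\to v$ of $\Pi_k(U_i,S)$ or of $\Pi_k(W,S)$ put $r_i(\delta)=\gamma_{i,v}^{-1}\,\delta\,\gamma_{i,u}\in\pi_k(U_i,x)$.

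\begin{cor}\label{HNN}
In this situation, the morphisms from $\pi_k(X,x)$ to a $k$-group $G$ correspond naturally to the triples $(\phi_1,\phi_2,t)$, where $\phi_i\colon\pi_k(U_i,x)\to G$ are morphisms of $k$-groups and $t\colon\uS\to G$ is a morphism of schemes with $t(x)=1$, such that
\[
\phi_1(r_1(\delta))=t(v)\,\phi_2(r_2(\delta))\,t(u)^{-1}
\]
for all arrows $\delta\colon u\to v$ of $\Pi_k(W,S)$ over all $k$-algebras.
\end{cor}

\begin{proof}
The map $\delta\mapsto(v,r_i(\delta),u)$ identifies $\Pi_k(U_i,S)$ with $\uS\times\pi_k(U_i,x)\times\uS$. A morphism from this groupoid to $G$ has the form $(v,g,u)\mapsto t_i(v)\phi_i(g)t_i(u)^{-1}$ for a unique pair $(\phi_i,t_i)$ with $t_i(x)=1$. Using the image of $\gamma_1$, we describe the morphisms $\Pi_k(X,S)\to G$ in the same way by pairs $(\phi,t_0)$. Restriction to $U_1$ then gives $t_1=t_0$. Now restrict the bijection of Corollary \ref{two} to the morphisms with $t_0=t_1=1$, and put $t=t_2$.
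\end{proof}

\begin{ex}
Suppose that both $\pi_k(U_i,x)$ are trivial, as for the two cones in a suspension. The condition then says that $t$ is invariant. By Corollary \ref{dictionary} (i), $\pi_k(X,x)$ is the free $k$-group on the pointed affine scheme $\spec C(W,k)$.
\end{ex}

\subsection{Sharpness}
We first show that the category in Theorem \ref{main} cannot be enlarged to that of all $k$-groupoids, even for two open subsets of a compact metrizable space and $S=X$.

\begin{ex}\label{affine}
Let $q\colon D\to[0,1]$ be a continuous surjection from the Cantor set and put $P=D\times_{[0,1]}D$. Let $X$ be the double mapping cylinder of the projections $D\leftarrow P\to D$. The complements $U_1,U_2$ of its two ends are open, and they have retractions $r_i\colon U_i\to D$ to the remaining end. The maps $q\circ r_i$ glue to a surjection $h\colon X\to[0,1]$. A clopen subset of $X$ is determined by its traces on the two ends. These traces coincide and are saturated for $q$. As $[0,1]$ is connected, so is $X$.

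Let $\Gh$ be the equivalence relation $P_{/k}\rightrightarrows D_{/k}$. Choose a map of sets $f\colon X\to D$ with $q\circ f=h$ and view it as a morphism $\underline{X}\to D_{/k}$. The morphism $\underline{U_i}\to D_{/k}$ given by $r_i$ is $\Pi_k(U_i,U_i)$-invariant because $r_i$ is continuous, and $(f,r_i)$ factors through $P_{/k}$. Hence $f$ extends to morphisms $\Pi_k(U_i,U_i)\to\Gh$. They agree on $U_1\cap U_2$, since a morphism to an equivalence relation is determined by its effect on objects. But they do not come from $\Pi_k(X,X)$. Indeed, any two points of $X$ are joined by an arrow over some non-zero $k$-algebra \cite[Theorem 3.2]{DM}, and so $h$ would be constant.
\end{ex}

Descent families are stable under base change. So Theorem \ref{main} has the following converse.

\begin{theo}\label{converse}
Let $(Y_i\to X)_{i\in I}$ be a family of continuous maps. Suppose that for every continuous map $X'\to X$ the conclusion of Theorem \ref{main} holds for the family $(Y_i\times_XX'\to X')$ with $S=X'$. Then $(Y_i\to X)$ is a descent family.
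\end{theo}

\begin{proof}
Let $p'\colon Y'\to X'$ denote the base change of $p\colon Y=\coprod Y_i\to X$. First take for $\Gh$ the affine line with identity arrows only, so that $\Hom(\Pi_k(Z,Z),\Gh)=C(Z,k)$ for every space $Z$. Letting $X'$ be a point, we see that $p$ is surjective. For general $X'$, we see from characteristic functions that
\begin{itemize}
\item[($\dagger$)] a function on $X'$ is locally constant if its pullback to $Y'$ is.
\end{itemize}

Suppose that the property in Theorem \ref{RT} fails for $(\Fh_j,x_j,\Uh,x)$. Put $X_0=\{\infty\}$, $X_1=J$, $X_2=J\times X$ and $X'=X_0\sqcup X_1\sqcup X_2$. Declare $O\subset X'$ to be open if $\{z\mid(j,z)\in O\}\in\Fh_j$ for all $j\in O\cap J$, and if moreover $O\cap J\in\Uh$ in case $\infty\in O$. The map $X'\to X$ with $\infty\mapsto x$, $j\mapsto x_j$ and $(j,z)\mapsto z$ is continuous. Let $Y'_\nu$ be the preimage of $X_\nu$ in $Y'$. The set $A=Y_1'\cap\overline{Y_2'}$ is the union of the sets $A_j\times\{j\}$. Its closure lies in $A\cup Y_0'$, and by assumption it does not meet $Y_0'$. So $A$ is closed. The open sets $O_1=Y'\smallsetminus Y_0'$ and $O_2=Y'\smallsetminus A$ cover $Y'$, and $Y_2'$ is clopen in $O_1\cap O_2$.

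If a local system of rank $2$ is framed at every point, a basis of sections over an open set is recorded by a function from this set to $\GL_2(k)$. Fix $1\neq\lambda\in\GL_2(k)$, and let $g\colon X'\to\GL_2(k)$ be $\lambda$ on $X_2$ and $1$ elsewhere. As $g\circ p'$ is locally constant on $O_1\cap O_2$, there is a framed local system on $(Y',Y')$ with basis $1$ over $O_1$ and basis $g\circ p'$ over $O_2$. Its two pullbacks to $Y'\times_{X'}Y'$ have a common basis over $O_1\times_{X'}O_1$ and over $O_2\times_{X'}O_2$. These two sets cover $Y'\times_{X'}Y'$, so the pullbacks are isomorphic as framed local systems. By \eqref{equalizer} for $\Gh=\GL_2$, our framed local system comes from one on $(X',X')$.

Let $h$ be a basis of the latter over an open neighbourhood $O$ of $\infty$, with $h(\infty)=1$. Then $h\circ p'$ is locally constant on $O_1\cap p'^{-1}(O)$, and $(g^{-1}h)\circ p'$ is locally constant on $O_2\cap p'^{-1}(O)$. We apply ($\dagger$) to three subspaces of $X'$. It shows that $g^{-1}h$ is locally constant on $O\cap(X_0\cup X_2)$, that $h=g^{-1}h$ is locally constant on $O\cap(X_0\cup X_1)$, and that $h$ is locally constant on $O\cap(X_1\cup X_2)$. By the first two statements, after shrinking $O$ we have $h=\lambda$ on $O\cap X_2$ and $h=1$ on $O\cap X_1$. This contradicts the third, because $O\cap X_1$ is non-empty and lies in the closure of $O\cap X_2$.
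\end{proof}

\section{The proalgebraic completion of the integers}\label{sec:4}

Let $\Za$ be the proalgebraic completion of $\ZZ$ over $k$, written additively, and let $d\colon\Za\to\hZ_{/k}$ be the canonical morphism. In this section we determine the $c\in\hZ$ for which multiplication by $c$ on $\hZ_{/k}$ lifts along $d$. For an abelian group $A$ we put $\widehat{A}=\varprojlim_mA/mA$. This is a $\hZ$-module.

\begin{lemma}\label{divide}
For $m\ge1$ the sequence $0\to\Za\xrightarrow{m}\Za\to(\ZZ/m)_{/k}\to0$ is exact.
\end{lemma}

\begin{proof}
Every representation of $m\ZZ$ is a direct summand of the restriction of its induction to $\ZZ$. So multiplication by $m$ is a closed embedding \cite[Proposition 2.21]{DM}. By the universal property its cokernel is $(\ZZ/m)^{\alg}=(\ZZ/m)_{/k}$.
\end{proof}

Thus a point $z$ of $\Za$, with values in any scheme, is uniquely divisible by $m$ as soon as $d(z)$ is divisible by $m$. Let $K/k$ be a finite extension and $b\in K^\times$. Let $\beta\colon\Za\to\operatorname{Res}_{K/k}\mathbb{G}_m$ be the morphism with $\beta(1)=b$. If $z\in\Za(k)$ and $n\in\ZZ$ satisfy $d(z)\equiv n\bmod m$, then $z-n\in m\Za(k)$ and so $\beta(z)\in b^nK^{\times m}$. Hence
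\begin{equation}\label{power}
\beta(z)=b^{d(z)}\quad\text{in }\widehat{K^\times}.
\end{equation}
Let $\cc(k)$ be the set of all $c\in\hZ$ such that $b^c$ has finite order in $\widehat{K^\times}$ for every finite extension $K/k$ and every $b\in K^\times$. It is an ideal, and $\hZ/\cc(k)$ is torsion-free.

\begin{prop}\label{lift}
An element $c\in\hZ$ lies in $\cc(k)$ if and only if there is a morphism of $k$-groups $e\colon\hZ_{/k}\to\Za$ such that $d\circ e$ is multiplication by $c$.
\end{prop}

\begin{proof}
If $e$ exists, then $\beta\circ e$ factors through a finite group. So $b^c=\beta(e(1))$ has finite order by \eqref{power}.

Conversely, let $c\in\cc(k)$. Put $\Delta=\Aut(\ok/k)$ and $\mu=\mu(\ok)$. We first construct a $\Delta$-equivariant homomorphism $r\colon\ok^\times\to\mu$ with $r(\zeta)=\zeta^c$ for $\zeta\in\mu$. Put $M=(\ok^\times\times\mu)/\{(\zeta,\zeta^{-c})\mid\zeta\in\mu\}$. It suffices to split the sequence of $\Delta$-modules
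\begin{equation}\label{pushout}
1\longrightarrow\mu\longrightarrow M\longrightarrow W\longrightarrow1,
\end{equation}
where $\mu$ is embedded via the second factor and $W$ is the $\QQ$-vector space $\ok^\times/\mu$. Then $r$ is the composition of $\ok^\times\to M$ with a retraction $M\to\mu$.

Let $w\in W$. A positive multiple of $w$ is represented by an element $b$ of a finite extension $K\subset\ok$ of $k$ such that $b^c=1$ in $\widehat{K^\times}$. Given $m\ge1$, choose an integer $n\equiv c\bmod m$, an element $y\in K^\times$ with $y^m=b^n$, and $\alpha\in\ok$ with $\alpha^m=b$. The class of $(\alpha,y\alpha^{-n})$ in $M$ is an $m$-th root of $(b,1)$. It is fixed by $\Delta_K=\Aut(\ok/K)$, since $\tau\in\Delta_K$ multiplies it by $(\zeta,\zeta^{-n})$, where $\zeta=\tau\alpha/\alpha$ satisfies $\zeta^m=1$. The $m$-torsion of $M$ is finite. So we can choose invariant roots compatibly, and we get a homomorphism $\QQ\to M^{\Delta_K}$ with $1\mapsto(b,1)$. It induces an equivariant map $\QQ[\Delta/\Delta_K]\to M$ whose image in $W$ contains $w$. Summing over all $w$, we obtain a semisimple $\QQ[\Delta]$-module $W'$ and an equivariant map $W'\to M$ such that $W'\to W$ is surjective. An equivariant section of $W'\to W$ splits \eqref{pushout}.

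Now let $g$ be an automorphism of a finite dimensional $k$-vector space. Its generalized eigenspaces are defined over the separable closure of $k$. Let $r(g)$ act by $r(\alpha)$ on the generalized eigenspace for $\alpha\in\ok^\times$. As $r$ is equivariant, $r(g)$ is defined over $k$. If $k$ has characteristic $0$, or if it has characteristic $p$ and the $p$-component $c_p$ of $c$ vanishes, put $g^\natural=r(g)$. In the remaining case $k$ is perfect. Indeed, for $b\in k^\times$ we have $b^{nc}=1$ in $\widehat{k^\times}$ for some $n\geq1$. If $\nu$ is the $p$-adic valuation of $nc_p$, then $b^{p^\nu}$ is a $p^{\nu+1}$-th power in $k$, and so $b$ is a $p$-th power. Hence the unipotent part $g_u$ of $g$ is defined over $k$, and we put $g^\natural=r(g)g_u^{c_p}$.

In all cases $g\mapsto g^\natural$ is compatible with morphisms and tensor products of representations of $\ZZ$. So it defines a point $z\in\Za(k)$. Every $g^\natural$ has finite order, so there is a morphism $e\colon\hZ_{/k}\to\Za$ with $e(1)=z$. If $g$ has finite order, then $g^\natural=g^c$. Hence $d(z)=c$.
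\end{proof}

\section{The splitting of the Kucharczyk-Scholze extension}\label{sec:5}

In this section we compute $\pi_k(X_F,x)$ and decide when its projection to $G_F$ has a section. Let $F$ be a field of characteristic zero containing the group $\mu$ of all roots of unity of $\oF$, and fix an embedding $\iota\colon\mu\hookrightarrow S^1$. We write $A^\vee=\Hom(A,S^1)$ for the Pontrjagin dual of a discrete abelian group $A$. The group $G_F=\operatorname{Gal}(\oF/F)$ acts freely on the compact connected space
\[
X_{\oF}=\{\chi\in(\oF^\times)^\vee\mid\chi|_\mu=\iota\}
\]
by $\sigma\chi=\chi\circ\sigma^{-1}$, and $X_F$ is the quotient \cite[Proposition 5.1]{KS}. Let $\chi\in X_{\oF}$ have image $x\in X_F$. By \cite[Corollary 5.7]{DW} there is an exact sequence of $k$-groups
\begin{equation}\label{extension}
1\longrightarrow\pi_k(X_{\oF},\chi)\longrightarrow\pi_k(X_F,x)\longrightarrow(G_F)_{/k}\longrightarrow1,
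\end{equation}
whose kernel is the identity component. The projection is defined by the pointed principal coverings $N\backslash X_{\oF}\to X_F$, for $N\subset G_F$ open and normal. A path in $X_{\oF}$ induces an isomorphism between the extensions \eqref{extension} at its two end points.

\subsection{The Kummer cocycle}
Let $V$ be the $\QQ$-vector space $\oF^\times/\mu$. Then $X_{\oF}$ is a torsor under $V^\vee$.

\begin{lemma}\label{lattice}
There is a subgroup $L=\bigoplus_jL_j$ of $\oF^\times$, with each $L_j$ free of finite rank and $G_F$-stable, such that $L\otimes\QQ\to V$ is an isomorphism. Every point of $X_{\oF}$ can be joined by a path to a character which is trivial on $L$.
\end{lemma}

\begin{proof}
The $G_F$-orbits in $V$ are finite, so by Maschke's theorem $V$ is a direct sum of finite dimensional representations $V_j$. Lift a basis of $V_j$ to $\oF^\times$. The conjugates of the lifts generate a finitely generated $G_F$-stable group. For a suitable $n\geq 1$ the $n$-th powers in this group form a torsion-free group $L_j$, which maps isomorphically onto a lattice in $V_j$. This proves the first claim. As $L$ is free, for $\chi\in X_{\oF}$ there is a linear map $\lambda\colon V\to\RR$ with $\chi=\exp(2\pi i\lambda)$ on $L$. The required path is $t\mapsto\chi\cdot\exp(-2\pi it\lambda)$.
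\end{proof}

We fix $L$. By the lemma there is no loss in assuming from now on that $\chi|_L=1$. Put
\[
\hL=\Hom(L,\hZ)\quad\text{and}\quad T=\Hom(L,\Za).
\]
The $k$-group $T$ is a product of copies of $\Za$, and $d$ induces a morphism $d\colon T\to\hL_{/k}$. For a finite set $J$ of indices put $L_J=\bigoplus_{j\in J}L_j$ and $\Lambda_J=\Hom(L_J,\ZZ)$, and define $\hL_J$ and $T_J$ as above. Then $T_J=\Lambda_J^{\alg}$, since proalgebraic completion commutes with finite products. Let $T\rtimes G_F$ be the limit of the $k$-groups $T_J\rtimes(G_F/N)_{/k}$, where $N$ runs through the open normal subgroups acting trivially on $L_J$.

We identify $\hL$ with $(V/L)^\vee$ by sending $\lambda$ to the character $a\otimes\frac1m\mapsto\exp(2\pi i\lambda(a)/m)$. Then
\[
\kappa\colon G_F\longrightarrow\hL,\qquad\kappa(\sigma)=\sigma\chi/\chi
\]
is a continuous cocycle.

\begin{theo}\label{formula}
For every field $k$ there is an isomorphism of $k$-groups over $(G_F)_{/k}$
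\[
\pi_k(X_F,x)\xrightarrow{\ \sim\ }\{(t,\sigma)\in T\rtimes G_F\mid d(t)=\kappa(\sigma)\}.
\]
\end{theo}

\begin{proof}
For $J$ and $N$ as above consider the space
\[
P=\{(\psi,r)\in(N\backslash X_{\oF})\times\Hom(L_J,\RR)\mid\psi|_{L_J}=\exp(2\pi ir)\}
\]
with base point $(\chi,0)$. The discrete group $\Gamma=\Lambda_J\rtimes G_F/N$ acts on it by $(\lambda,\sigma)(\psi,r)=(\sigma\psi,\lambda+\sigma r)$, and $P\to X_F$ is a principal $\Gamma$-covering. Forming associated local systems is a tensor functor $\Rep(\Gamma)\to\loc(X_F)$ compatible with the fibre functors. It gives a morphism $\pi_k(X_F,x)\to\Gamma^{\alg}\to T_J\rtimes(G_F/N)_{/k}$. In the limit we obtain a morphism $\varphi\colon\pi_k(X_F,x)\to T\rtimes G_F$ over $(G_F)_{/k}$.

For $m\ge1$ we have $\Hom(L_J,\RR)/m\Lambda_J=(\frac1mL_J)^\vee$, where $\frac1mL_J\subset V$. Consider the pointed map over $X_F$
\[
X_{\oF}\longrightarrow m\Lambda_J\backslash P,\qquad\psi\longmapsto\big(\psi,(\psi/\chi)|_{\frac1mL_J}\big).
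\]
Since $\sigma\psi/\chi=(\sigma\chi/\chi)\cdot\sigma(\psi/\chi)$, it is equivariant along the homomorphism $G_F\to\Gamma/m\Lambda_J$ given by $\sigma\mapsto(\kappa(\sigma),\sigma)$. As this holds for all $J$, $N$ and $m$, the morphism $\varphi$ factors through the subgroup in the statement. In view of \eqref{extension}, it remains to show that $\varphi$ maps $\pi_k(X_{\oF},\chi)$ isomorphically onto $\ker(d)\subset T$.

Identify $X_{\oF}$ with $V^\vee=\varprojlim_{J,m}(\frac1mL_J)^\vee$ via $\psi\mapsto\psi/\chi$. The functor $\pi_k$ commutes with cofiltered limits of compact connected Hausdorff spaces, and on a torus it is the proalgebraic completion of $\pi_1$ \cite[Theorems 4.1 and 4.3]{D}. Hence
\[
\pi_k(X_{\oF},\chi)=\varprojlim_m\Hom(\tfrac1mL,\Za).
\]
The pullback of $P$ to $X_{\oF}$ is induced from the pullback of the universal covering of the torus $L_J^\vee$. So the restriction of $\varphi$ is the projection to the term with $m=1$. By Lemma \ref{divide}, the $m$-th term maps isomorphically onto the kernel of $T\to(\hL/m\hL)_{/k}$. The intersection of these kernels is $\ker(d)$.
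\end{proof}

\subsection{The splitting criterion}
Consider the following condition, which is symmetric in the two fields.
\begin{itemize}
\item[(K)] For all finite extensions $E/F$ and $K/k$, the image of $A=E^\times\otimes_\ZZ K^\times$ in $\widehat A$ is a torsion group.
\end{itemize}
For a finite extension $E\subset\oF$ of $F$ and $a\in E^\times$, define the Kummer character $\kappa_a\colon G_E\to\hZ$ by $\exp(2\pi i\kappa_a(\sigma)/m)=\iota(\sigma^{-1}\alpha/\alpha)$, where $\alpha^m=a$. If $a\in L\cap E$, then $\kappa(\sigma)(a)=\kappa_a(\sigma)$ for $\sigma\in G_E$. The image of $\kappa_a$ is a closed subgroup of $\hZ$, hence of the form $c\hZ$. Dividing by $c$ in those $\ell$-adic components where $c$ is non-zero, we can write
\begin{equation}\label{factor}
\kappa_a=c\,\kappa',
\end{equation}
where $\kappa'\colon G_E\to\hZ$ is a continuous homomorphism and $c$ is a value of $\kappa_a$.

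\begin{lemma}\label{kummer}
Condition \textup{(K)} holds if and only if all values of all Kummer characters $\kappa_a$ lie in $\cc(k)$.
\end{lemma}

\begin{proof}
Let $a\in E^\times$ and $b\in K^\times$, and let $c$ be as in \eqref{factor}. By Kummer theory
\[
A/mA=\Hom_{\mathrm{cont}}(G_E,\ZZ/m)\otimes K^\times/K^{\times m},
\]
and $a\otimes b$ corresponds to $\kappa_a\otimes b=\kappa'\otimes b^c$. This element vanishes if $b^c=1$ in $K^\times/K^{\times m}$. The converse follows by evaluating at some $\sigma$ with $\kappa_a(\sigma)=c$. Applying this to the powers of $b$, we see that $a\otimes b$ has finite order in $\widehat A$ if and only if $b^c$ has finite order in $\widehat{K^\times}$.
\end{proof}

\begin{theo}\label{split}
Let $k$ be any field.
\begin{enumerate}
\item For a given base point, the extension \eqref{extension} splits if and only if \textup{(K)} holds and the map $\pi_k(X_F,x)(k)\to G_F$ is surjective.
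\item There is a base point for which \eqref{extension} splits if and only if \textup{(K)} holds.
\end{enumerate}
\end{theo}

\begin{proof}
Give $T(k)$ the pro-discrete topology. Morphisms of schemes $(G_F)_{/k}\to T$ are then the same as continuous maps $G_F\to T(k)$. By Theorem \ref{formula}, a splitting is a continuous cocycle $t\colon G_F\to T(k)$ with $d\circ t=\kappa$.

Suppose that $t$ exists. The surjectivity in (i) is clear. Let $a\in L$ be fixed by $\sigma\in G_F$. Then $n\mapsto t(\sigma^n)(a)$ defines a morphism of $k$-groups $\hZ_{/k}\to\Za$ lifting multiplication by $\kappa_a(\sigma)$. By Proposition \ref{lift} we have $\kappa_a(\sigma)\in\cc(k)$. An arbitrary $a\in\oF^\times$ has a power $a^n$ in $L$ with $n\geq1$, and $\kappa_{a^n}=n\kappa_a$. Since $\hZ/\cc(k)$ is torsion-free, (K) follows from Lemma \ref{kummer}.

Now assume (K). We can lift the components $\kappa_j\colon G_F\to\hL_j$ of $\kappa$ one at a time. Fix $j$, and let $N$ be the kernel of the action on $L_j$, of index $m$. Let $a$ run through a basis of $L_j$. By \eqref{factor}, Lemma \ref{kummer} and Proposition \ref{lift}, each $\kappa_a\colon N\to\hZ$ lifts to a continuous homomorphism $e\circ\kappa'\colon N\to\Za(k)$. So $\kappa_j|_N$ lifts to a continuous homomorphism $t'\colon N\to T_j(k)$. We form its corestriction. Choose representatives $\tau_1,\dots,\tau_m$ for $G_F/N$ and write $\sigma\tau_i=\tau_{\sigma(i)}n_i(\sigma)$ with $n_i(\sigma)\in N$. Then
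\[
t''(\sigma)=\sum_{i=1}^m\tau_{\sigma(i)}\,t'(n_i(\sigma))
\]
is a continuous cocycle $G_F\to T_j(k)$. We have $\tau_{\sigma(i)}\kappa_j(n_i(\sigma))=\kappa_j(\sigma)+\sigma\kappa_j(\tau_i)-\kappa_j(\tau_{\sigma(i)})$. With the notation $(\partial u)(\sigma)=\sigma u-u$ this gives
\[
d\circ t''=m\kappa_j+\partial u,\qquad\text{where }u=\sum_i\kappa_j(\tau_i).
\]

If $\pi_k(X_F,x)(k)\to G_F$ is surjective, then all values of $\kappa_j$ lie in $d(T_j(k))$. So $u=d(\tilde u)$ with $\tilde u\in T_j(k)$. By Lemma \ref{divide}, $t''-\partial\tilde u$ is $m$ times a unique continuous cocycle, and this cocycle lifts $\kappa_j$. This proves (i).

In general, write $u=u_0+m\theta_j$ with $u_0\in\Lambda_j\subset T_j(k)$ and $\theta_j\in\hL_j$. Dividing $t''-\partial u_0$ by $m$, we get a continuous cocycle lifting $\kappa_j+\partial\theta_j$. Let $\theta=(\theta_j)_j\in\hL=(V/L)^\vee$. The cocycle attached to the base point $\chi\theta$ is $\kappa+\partial\theta$. So the extension splits at $\chi\theta$, which proves (ii).
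\end{proof}

\begin{cor}\label{cases}
\mbox{}
\begin{enumerate}
\item If $k$ is algebraically closed, real closed or algebraic over a finite field, then for every $F$ and every base point
\[
\pi_k(X_F,x)\simeq\pi_k(X_{\oF},\chi)\rtimes(G_F)_{/k}.
\]
In particular, the extension of pro-discrete groups formed by the $k$-points of \eqref{extension} has a continuous splitting.
\item If $k$ carries a non-trivial discrete valuation, for example if $k$ is a number field or a $p$-adic field, then \eqref{extension} splits only if $F=\oF$. For such $k$, the image of $\pi_k(X_F,x)(k)$ in $G_F$ is the stabilizer of the path component of $\chi$ in $X_{\oF}$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For these fields $1\in\cc(k)$. By Proposition \ref{lift}, $d$ has a section $e$. It induces an equivariant section $e\colon\hL_{/k}\to T$, and $\sigma\mapsto(e(\kappa(\sigma)),\sigma)$ is a splitting.

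(ii) Let $v\colon k^\times\to\ZZ$ be the valuation and choose $b$ with $v(b)=1$. The induced map $\widehat{k^\times}\to\hZ$ sends $b^c$ to $c$, so $\cc(k)=0$. If $F\neq\oF$, some finite extension of $F$ has a cyclic extension of prime degree, and hence some Kummer character is non-zero. So (K) fails.

Moreover, \eqref{power} gives $d(z)=v(\beta(z))\in\ZZ$ for all $z\in\Za(k)$. By Theorem \ref{formula}, an element $\sigma$ therefore lifts to a $k$-point if and only if $\kappa(\sigma)\in\Hom(L,\ZZ)$. This means that $\sigma\chi/\chi=\exp(2\pi i\lambda)$ for a linear map $\lambda\colon V\to\RR$. By unique lifting of paths along $\RR\to S^1$, the characters of this form constitute the path component of $1$ in $V^\vee$.
\end{proof}

Both questions following \cite[Corollary 5.8]{DW} are thus answered. For algebraically closed $k$, the extension of $k$-groups and the extension of groups of $k$-points are semidirect products, while for general $k$ the answer is given by Theorem \ref{split}.

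\end{document}
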